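\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eloc}{\epsilon_{loc}}

\begin{document}

\title{Flexible list colorings of degenerate graphs:\\ The value of each extra color}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is $(k,\epsilon)$-flexible if, for all lists of size $k$ and all requests of colors from these lists, some proper list coloring grants at least an $\epsilon$ fraction of the requests. Kaul, Mathew, Mudrock, and Pelsmajer proved that $d$-degenerate graphs are $(d+2,2^{-d-1})$-flexible, and Adak et al.\ recently raised the fraction to $(1-o(1))/d^3$. We raise it to $(1+\sqrt3-o(1))/d^3$. We also show that further colors improve the exponent: for $2\le s\le d+1$, lists of size $d+s$ guarantee a fraction $\Omega(s/d^{2+1/(s-1)})$.

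Like the earlier bounds, these need only that each list has $s$ more colors than its vertex has earlier neighbors. Under that hypothesis we prove that the order $s/d^{2+1/(s-1)}$ is optimal for the whole range of $s$, and that our constant for $s=2$ is asymptotically within a factor $3$ of optimal. Finally, we show that lists of equal size $d+s$ do strictly better once $\ln d\ll s\ll d$.

\medskip

\noindent {\bf Keywords.} list coloring, flexible list coloring, list coloring with requests, degeneracy.

\noindent \textbf{Mathematics Subject Classification.} 05C15
\end{abstract}

\section{Introduction}\label{intro}

Graphs are finite and simple, $\N=\{1,2,\ldots\}$, and $[m]=\{1,\ldots,m\}$. When the vertices of a graph are linearly ordered, $N^-(v)$ denotes the set of neighbors of $v$ that come before $v$; we call them the \emph{earlier neighbors} of $v$. A \emph{$d$-ordered graph} is a graph together with an ordering in which $|N^-(v)|\le d$ for all $v$. A graph is \emph{$d$-degenerate} if it admits such an ordering. Constants implied by $O$, $\Omega$, and $\Theta$ are absolute.

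\subsection{Flexible list colorings}

A \emph{list assignment} $L$ gives each vertex $v$ of a graph $G$ a finite set $L(v)$ of colors. It is a \emph{$k$-assignment} if every list has size $k$. A \emph{proper $L$-coloring} selects a color from each list so that adjacent vertices get different colors. A \emph{request} is a function $r$, defined on a nonempty set $D\subseteq V(G)$, with $r(v)\in L(v)$ for all $v\in D$. We call $(G,L,r)$ \emph{$\epsilon$-satisfiable} if some proper $L$-coloring agrees with $r$ on at least $\epsilon|D|$ vertices. If this holds for every $k$-assignment and every request, then $G$ is \emph{$(k,\epsilon)$-flexible}.

For $d,s\in\N$, let $\epsilon(d,s)$ be the largest $\epsilon$ for which every $d$-degenerate graph is $(d+s,\epsilon)$-flexible. A copy of $K_{d+1}$ whose vertices all request one color shows that $\epsilon(d,s)\le 1/(d+1)$. Dvo\v{r}\'ak, Norin, and Postle~\cite{DN19}, who introduced flexibility, proved that $\epsilon(d,2)>0$. Their bound was improved by Kaul, Mathew, Mudrock, and Pelsmajer.

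\begin{thm}[\cite{KM24}]\label{thm: KMMP}
Every $d$-degenerate graph is $(d+2,1/2^{d+1})$-flexible.
\end{thm}

Cambie and Cames van Batenburg~\cite{CC24} extended this to weighted requests and correspondence coloring. The best previous bound for lists is due to Adak et al.

\begin{thm}[\cite{A26}]\label{thm: Adak}
Every $d$-degenerate graph is $\left(d+2,\frac{1}{(d+1)(d^2+d+1)}\right)$-flexible.
\end{thm}

They asked whether this fraction can be increased, for instance to $\Omega(1/d^2)$. They also showed that lists of size $\lfloor(2-1/e)(d+2)\rfloor$ guarantee the fraction $1/(d+1)$.

\subsection{Satisfying a larger fraction of the request}

Our first result improves Theorem~\ref{thm: Adak} for every $d\ge4$, by a factor tending to $1+\sqrt3\approx2.73$.

\begin{thm}\label{thm: two}
For $d\in\N$, every $d$-degenerate graph is
\[
\left(d+2,\ \frac{1+\sqrt3}{(d+1)\left(d+1+\sqrt{d+1}\right)^2}\right)\text{-flexible.}
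\]
\end{thm}

With slightly larger lists the exponent improves.

\begin{thm}\label{thm: general}
For $2\le s\le d+1$, every $d$-degenerate graph is
\[
\left(d+s,\ \frac{s}{87\,d^{2+1/(s-1)}}\right)\text{-flexible.}
\]
\end{thm}

Thus lists of size $d+3$ give $\Omega(d^{-5/2})$. The fraction $\Omega(d^{-2})$ is reached as soon as $s^{s-1}\ge d$, that is, with lists of size $d+(1+o(1))\ln d/\ln\ln d$.

\subsection{Optimality for local list sizes}

A list assignment $L$ for an ordered graph is \emph{$s$-local} if $|L(v)|\ge |N^-(v)|+s$ for every $v$. Let $\eloc(d,s)$ be the largest $\epsilon$ such that $(G,L,r)$ is $\epsilon$-satisfiable whenever $G$ is $d$-ordered, $L$ is $s$-local, and $r$ is a request. Clearly $\eloc(d,s)\le\epsilon(d,s)$. The proofs of Theorems~\ref{thm: KMMP} and~\ref{thm: Adak} apply to $2$-local assignments, and we prove Theorems~\ref{thm: two} and~\ref{thm: general} for local assignments as well. In this setting we obtain matching upper bounds.

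\begin{thm}\label{thm: local}
For all $2\le s\le d+1$,
\[
\frac1{87}\cdot\frac{s}{d^{2+1/(s-1)}}\ \le\ \eloc(d,s)\ \le\ 87\cdot\frac{s}{d^{2+1/(s-1)}}.
\]
Moreover, for all $d\in\N$,
\[
\frac{1+\sqrt3}{(d+1)\left(d+1+\sqrt{d+1}\right)^2}\ \le\ \eloc(d,2)\ \le\ \frac{8}{(d+1)(d+1-\log_2d)^2}.
\]
\end{thm}

The last inequality comes from an example with about $d^3/8$ requests, no two of which can be granted together. So the fraction $\Omega(1/d^2)$ suggested in~\cite{A26} is unattainable for $2$-local assignments. No argument valid for them can improve Theorem~\ref{thm: two} by a factor $3$ when $d$ is large.

\subsection{Lists of equal size}

To get past Theorem~\ref{thm: local}, one must use the fact that vertices with few earlier neighbors also have $d+s$ colors. We can do this when $s$ is large compared with $\ln d$.

\begin{thm}\label{thm: equal}
Suppose $d\ge2$ and $R,s\in\N$ satisfy $1536R^3\ln d\le s\le d/R$. Then every $d$-degenerate graph is $\left(d+s,\frac{Rs}{160d^2}\right)$-flexible.
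\end{thm}

Taking the largest admissible $R$ and comparing with Theorem~\ref{thm: local} gives the following.

\begin{cor}\label{cor: equal}
For $d\ge 2$ and $1536\ln d\le s\le d$,
\[
\epsilon(d,s)=\Omega\left(\min\left\{\frac{s^{4/3}}{d^2(\ln d)^{1/3}},\ \frac1d\right\}\right).
\]
In particular, $\epsilon(d,s)/\eloc(d,s)\to\infty$ if $s/\ln d\to\infty$ and $s/d\to0$.
\end{cor}

The bound has the optimal order $1/d$ once $s\ge d^{3/4}(\ln d)^{1/4}$. For small $s$, however, we do not determine the order of $\epsilon(d,s)$. The examples behind Theorem~\ref{thm: local} have lists of different sizes, and our gain over Theorem~\ref{thm: Adak} at $s=2$ is only a constant factor. The following remains open.

\begin{ques}
Does $d^3\epsilon(d,2)$ tend to infinity? Is it even true that $\epsilon(d,2)=\Theta(1/d)$?
\end{ques}

\subsubsection*{Organization of the rest of the paper}
Section~\ref{lower} proves the lower bounds in Theorem~\ref{thm: local}, and hence Theorems~\ref{thm: two} and~\ref{thm: general}. Section~\ref{upper} contains the constructions for the upper bounds. Section~\ref{equal} proves Theorem~\ref{thm: equal}.

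\section{Flexible list coloring with few extra colors}\label{lower}

Throughout this section $G$ is $d$-ordered, $L$ is $s$-local, and $r$ is a request with domain $D$. After discarding unrequested colors from the lists, we may assume that $|L(v)|\le d+s$ for all $v$.

Both proofs build on the idea behind Theorem~\ref{thm: Adak}. Each vertex sets aside some of its colors, and these choices are coordinated by randomness attached to the colors. The following lemma is a straightforward generalization of the extension step in~\cite{A26}.

\begin{lem}\label{lem: extend}
For each vertex $u$, let $P(u)\subseteq L(u)$ have size at most $s-1$. Call $v\in D$ \emph{safe} if $r(v)\in P(u)$ for every $u\in N^-(v)$ with $r(v)\in L(u)$. Suppose $I$ is a set of safe vertices in which adjacent vertices request different colors. Then some proper $L$-coloring agrees with $r$ on $I$.
\end{lem}

\begin{proof}
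Color the vertices in order. A vertex $v\in I$ gets $r(v)$. A vertex $v\notin I$ gets a color of $L(v)\setminus P(v)$ not used on $N^-(v)$, which exists since $L$ is $s$-local. Consider an edge $uv$ with $u\in N^-(v)$. If $v\notin I$, its ends differ by construction. If $u,v\in I$, they differ by hypothesis. If $v\in I$ and $u\notin I$, they differ because $r(v)\notin L(u)\setminus P(u)$.
\end{proof}

We first prove the lower bound on $\eloc(d,2)$, which gives Theorem~\ref{thm: two}. In~\cite{A26}, each vertex sets aside its first color in a random order, and an independent set of safe vertices is selected afterwards. We bias each vertex towards its own request. An earlier neighbor of $v$ that requests $r(v)$ is then unlikely to make $v$ unsafe, while any other neighbor does not compete with $v$ for a place in $I$.

\begin{proof}
Let $s=2$, $q=\sqrt{d+1}$, and $N=d+1+q$. Give the colors independent exponential random variables $t_c$ of mean $1$. Put $w(u,c)=q$ if $u\in D$ and $c=r(u)$, and $w(u,c)=1$ otherwise. Let $P(u)$ consist of the color $c\in L(u)$ minimizing $t_c/w(u,c)$; ties have probability $0$.

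Going through $D$ in order, let $i(v)$ be the least nonnegative integer different from $i(u)$ for all $u\in N^-(v)\cap D$ with $r(u)=r(v)$. Then $v$ has at least $i(v)$ earlier neighbors requesting $r(v)$. In particular, $i(v)\le d$.

Fix $v\in D$, and write $c=r(v)$ and $i=i(v)$. Given $t_c=t$, the vertex $v$ is safe provided that $t_b>t\,w(u,b)/w(u,c)$ for every $u\in N^-(v)$ with $c\in L(u)$ and every $b\in L(u)\setminus\{c\}$. By independence this has probability at least $e^{-tW}$, where $W$ is the sum of $w(u,b)/w(u,c)$ over these pairs $(u,b)$. A neighbor requesting $c$ contributes at most $(d+1)/q=q$ to $W$, and any other neighbor contributes at most $d+q$. Hence $W\le iq+(d-i)(d+q)=d(N-i-1)$, and
\begin{equation}\label{eq: W}
1+W\le(d+1)(N-i-1).
\end{equation}

We next give each index its own interval of values of $t$. Let $\beta=\sqrt3-1$. For $x\in[0,1)$ define
\[
y=-\ln(1-x),\qquad z=2y+\ln(1+\beta y),\qquad F(x)=\frac{z}{1-x}.
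\]
Then $F$ is increasing, $F(0)=0$, and $F'(x)=e^{2y}(z+dz/dy)$. Since $\beta\le1$,
\[
\ln(1+\beta y)+\frac{\beta}{1+\beta y}\ge\frac{\beta y+\beta}{1+\beta y}\ge\beta.
\]
Using also $\beta(2+\beta)=2$, we get
\begin{equation}\label{eq: F}
F'(x)\,e^{-(1-x)F(x)}=\frac{z+dz/dy}{1+\beta y}\ge\frac{2+\beta+2y}{1+\beta y}=1+\sqrt3.
\end{equation}
For $0\le i\le d$, let $J_i$ be the image of $[i/N,(i+1)/N)$ under the map $x\mapsto F(x)/((d+1)N)$. These intervals are pairwise disjoint.

Let $I$ be the set of safe vertices $v$ with $t_{r(v)}\in J_{i(v)}$. Adjacent vertices with the same request have different indices, so they are not both in $I$. Thus Lemma~\ref{lem: extend} applies. For $v\in D$ with $i(v)=i$, inequalities~\eqref{eq: W} and~\eqref{eq: F} give
\[
\PP[v\in I]\ge\int_{J_i}e^{-(1+W)t}\,dt\ge\frac1{(d+1)N}\int_{i/N}^{(i+1)/N}F'(x)e^{-(1-x)F(x)}\,dx\ge\frac{1+\sqrt3}{(d+1)N^2}.
\]
Some outcome has $|I|\ge\EE|I|$, and the bound follows.
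\end{proof}

Next we prove the lower bound on $\eloc(d,s)$ for $2\le s\le d+1$, which gives Theorem~\ref{thm: general}.

\begin{proof}
Let $j=s-1$ and $p=\frac{j}{2ed}(2d)^{-1/j}$. Mark each color independently with probability $p$. Let $P(u)$ be the set of marked colors in $L(u)$ if there are at most $j$ of them, and let $P(u)=\emptyset$ otherwise.

Fix $v\in D$ and condition on $r(v)$ being marked. A list containing $r(v)$ has at most $2d$ other colors. The probability that at least $j$ of them are marked is at most
\[
\binom{2d}{j}p^j\le\left(\frac{2edp}{j}\right)^j=\frac1{2d}.
\]
A union bound over $N^-(v)$ shows that $v$ is safe with conditional probability at least $1/2$. So some outcome has at least $p|D|/2$ safe vertices. As $G$ is $(d+1)$-colorable, they include an independent set $I$ with
\[
\frac{|I|}{|D|}\ge\frac{p}{4d}=\frac{j}{8e\,2^{1/j}d^{2+1/j}}\ge\frac{s}{32e\,d^{2+1/j}}.
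\]
Since $32e<87$, Lemma~\ref{lem: extend} finishes the proof.
\end{proof}

\section{Upper bounds for local list sizes}\label{upper}

We look for list assignments in which each color lies in few lists, and yet nearly every color has to be used.

\begin{lem}\label{lem: test}
Let $H$ be a $d$-ordered graph with an $s$-local assignment $L$ whose lists are subsets of $Z$. Suppose each color lies in at most $m$ lists, where $m\le d$, and every proper $L$-coloring leaves at most $s-1$ colors of $Z$ unused. Then
\[
\eloc(d,s)\le\frac{s-1}{|Z|\,(d+1-m)}.
\]
\end{lem}

\begin{proof}
For each $c\in Z$, append to the ordering a clique $Q_c$ of size $d+1-m$, and join it to all vertices of $H$ whose lists contain $c$. Each vertex of $Q_c$ gets a list of size $d+s$ containing $c$, and requests $c$. The new graph is $d$-ordered and its lists are $s$-local. A proper coloring grants at most one request in $Q_c$, and none if $c$ is used on $H$. So it grants at most $s-1$ of the $|Z|(d+1-m)$ requests.
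\end{proof}

We start with the upper bound on $\eloc(d,2)$. The construction is a knockout tournament inside each of several groups of colors, followed by a round robin among the winners.

\begin{proof}
For a nonempty set $T$ of colors, define an ordered graph $B(T)$ with $|T|-1$ vertices as follows. If $|T|=1$, it has no vertices. Otherwise split $T$ into sets $T',T''$ whose sizes differ by at most $1$. Take the disjoint union of $B(T')$ and $B(T'')$, and append a vertex with list $T$ adjacent to all $|T|-2$ of their vertices. By induction, the lists are $2$-local and each color lies in at most $\lceil\log_2|T|\rceil$ of them. Also by induction, every proper coloring of $B(T)$ uses distinct colors, so it misses exactly one color of $T$.

Let $t=\lfloor d/2\rfloor+1$, $\ell=\lceil\log_2t\rceil$, and $M=\lfloor(d-\ell)/2\rfloor+1$. Note that $\ell\le\log_2d$. Let $Z$ be the union of disjoint $t$-sets $T_1,\ldots,T_M$. Form $H$ from $B(T_1),\ldots,B(T_M)$ by appending, for each pair $i<i'$, a vertex with list $T_i\cup T_{i'}$ adjacent to all of $B(T_i)$ and $B(T_{i'})$. This vertex has $2t$ colors and $2t-2\le d$ earlier neighbors. It must take the color missed by $B(T_i)$ or the color missed by $B(T_{i'})$. Hence every proper coloring of $H$ leaves at most one color unused.

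Each color lies in at most $m=\ell+M-1$ lists, and $d+1-m\ge M$. Since $t\ge(d+1)/2$ and $M\ge(d+1-\ell)/2$, Lemma~\ref{lem: test} gives
\[
\eloc(d,2)\le\frac1{tM^2}\le\frac8{(d+1)(d+1-\log_2d)^2}.\qedhere
\]
\end{proof}

For general $s$ we compare $s$ groups at a time. This will complete the proof of Theorem~\ref{thm: local}.

\begin{proof}
Let $j=s-1$. We will use that $(4j^2)^{1/j}\le4$, which follows from $2j\le2^j$.

First suppose $d<4j^2$. Let $H$ be a clique on $m=\lceil d/2\rceil$ vertices, all with the same list $Z$ of size $m+j$. Lemma~\ref{lem: test} gives $\eloc(d,s)\le4j/d^2\le16j/d^{2+1/j}$.

Now suppose $d\ge4j^2$, so that $d\ge s^2$. Let $t=\lfloor d/s\rfloor$; then $t\ge s$ and $t\ge d/(2s)$. Let $M$ be the largest integer with $j^2\binom{M-1}{j}\le d/4$. Then $M\ge s$. By maximality, $(eM/j)^j\ge\binom Mj>d/(4j^2)$, and therefore
\[
M\ge\frac{j\,d^{1/j}}{4e}.
\]

Let $Z$ be the union of disjoint $t$-sets $T_1,\ldots,T_M$. For each $i\in[M]$, take a clique $B_i$ on $t-j$ vertices with list $T_i$. For each $s$-subset $S$ of $[M]$, append a clique $W_S$ on $j^2$ vertices with list $T_S=\bigcup_{i\in S}T_i$, and join it to all $B_i$ with $i\in S$. Call the resulting graph $H$. A vertex of $B_i$ has at most $t-s$ earlier neighbors. A vertex of $W_S$ has at most $s(t-j)+j^2-1=st-s$. So $H$ is $d$-ordered and its lists are $s$-local.

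In a proper coloring, the $st-j$ vertices of $W_S\cup\bigcup_{i\in S}B_i$ receive distinct colors of $T_S$. So at most $j$ colors of $T_S$ are unused. Any $s$ colors of $Z$ lie in a common $T_S$, and hence at most $j$ colors of $Z$ are unused. Each color lies in $t-j+j^2\binom{M-1}j\le3d/4$ lists. By Lemma~\ref{lem: test},
\[
\eloc(d,s)\le\frac{4j}{Mtd}\le\frac{32e\,s}{d^{2+1/j}}.\qedhere
\]
\end{proof}

These examples can be modified so that all but $d$ of the lists have size exactly $d+s$. Place $d$ new vertices at the start of the ordering, each with a list consisting of its own new color. If an old vertex has $d+s-a$ colors, join it to $a$ of the new vertices and add their colors to its list. The graph remains $d$-ordered, and the possible colorings of the old vertices do not change.

\section{Flexible list coloring with lists of equal size}\label{equal}

We now prove Theorem~\ref{thm: equal}. In Section~\ref{lower} the marked colors were hardly used, so each list could afford only $s-1$ of them. Here we draw more colors and use each on a random independent set. A vertex then loses uncolored neighbors almost as fast as it loses colors. The process is in the spirit of the semi-random method (see~\cite{MR02}), and, as in the large-list theorem of~\cite{A26}, we calibrate probabilities so that a union bound keeps each color available.

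Since degrees are unbounded, some vertices will fall behind schedule. They switch to greedy coloring, which may hold up later vertices. The main point is that this effect travels only two edges per round, and there are only $R$ rounds.

\begin{proof}
Let $G$ be $d$-ordered, let $k=d+s\le2d$, let $L$ be a $k$-assignment, and let $r$ be a request with domain $D$. Choose a set $Z$ containing all the lists whose size $N$ is a multiple of $16k$. The process has $R$ rounds of $h=sN/(16k)$ steps each, and \emph{time $i$} is the moment after $i$ steps. Put
\[
\phi=\frac{Rh}{N}=\frac{Rs}{16k}\le\frac1{16},\qquad \eta=\frac1{2R},\qquad \theta=\frac{2}{\eta d}\le1,
\]
and for $0\le i\le Rh$ put
\[
x_i=\left(1-\frac1N\right)^i\ge\frac34,\qquad p_i=\frac{1-\eta}{dx_i+s/4}.
\]
Note that $2/(5d)\le p_i\le4/(3d)\le\eta\theta$ and $2\eta\phi k=s/16$.

\medskip
\noindent\emph{The process.} At time $i$, let $a_i(v)$ be the number of colors of $L(v)$ not yet drawn, and let $b_i(v)$ be the number of uncolored vertices in $N^-(v)$. A vertex $v$, colored or not, is \emph{bad} at time $i$ if for some $j\le i$,
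\[
a_j(v)<kx_j-s/4\qquad\text{or}\qquad b_j(v)>dx_j+s/4.
\]
It is \emph{calm} if no vertex of $N^-(v)\cup\{v\}$ is bad. No vertex is bad at time $0$.

In step $i+1$, draw $c\in Z$ uniformly at random. If $c$ has been drawn before, do nothing. Otherwise go through the uncolored vertices whose lists contain $c$, in order. Call $v$ \emph{free} if no earlier neighbor has received $c$. Let $\pi_v$ be the probability that $v$ is free, given $c$ and the history up to time $i$; it is determined by the rules for the preceding vertices. A free vertex that is bad at time $i$ receives $c$. Any other free vertex receives $c$ with probability $\min\{\theta,p_i/\pi_v\}$, using an independent coin.

Given $c$ and the history, a vertex in this scan that is not bad receives $c$ with probability $\min\{\theta\pi_v,p_i\}\le p_i$. If it is calm, then $\pi_v\ge1-b_i(v)p_i\ge\eta$, so the probability is exactly $p_i$. A calm vertex also has $a_i(v)\ge kx_i-s/4\ge dx_i+s/4$. So, given the history, a calm uncolored vertex is colored in step $i+1$ with probability
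\begin{equation}\label{eq: rate}
\frac{p_i\,a_i(v)}N\ge\frac{1-\eta}N.
\end{equation}

\medskip
\noindent\emph{Completing the coloring.} The partial coloring is always proper. We claim that every uncolored vertex has $a_i(v)-b_i(v)\ge1$ at all times. While $v$ is not bad, this difference is at least $sx_i-s/2\ge s/4\ge2$, and one step lowers it by at most $1$. Once $v$ is bad, each newly drawn color of $L(v)$ goes to $v$ or to an earlier neighbor, so the difference does not decrease while $v$ stays uncolored. This proves the claim. After the last step we can therefore finish the coloring greedily, using undrawn colors.

\medskip
\noindent\emph{Two tail estimates.} Fix $v$ and write $a_i=a_i(v)$ and $b_i=b_i(v)$. Let $\lambda=\eta^2/3$ and
\[
\delta=e^{-\lambda s/16}=e^{-s/(192R^2)}\le d^{-8R}.
\]
Let $E_i$ be the event that every vertex of $N^-(v)$ is calm at time $i$. Note that $E_{i+1}\subseteq E_i$.

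Condition on a history up to time $i$ for which $E_i$ holds, and let $Y=b_i-b_{i+1}$. By~\eqref{eq: rate}, $\EE Y\ge(1-\eta)b_i/N$. Each vertex of $N^-(v)$ is colored in this step with probability at most $\theta$, whatever happened before its turn. Thus
\[
\EE Y^2\le(1+2d\theta)\,\EE Y\le\frac5\eta\,\EE Y.
\]
For $0\le\mu\le\lambda$ it follows that
\[
\EE e^{-\mu Y}\le1-\mu\EE Y+\frac{\mu^2}2\EE Y^2\le e^{-\mu(1-\eta)\EE Y}\le e^{-\mu(1-2\eta)b_i/N}.
\]
Let $y=1-(1-2\eta)/N\in(0,1]$. Removing the conditioning, we have
\[
\EE\left[\mathbf 1_{E_{i+1}}e^{\mu b_{i+1}}\right]\le\EE\left[\mathbf 1_{E_i}e^{\mu yb_i}\right]\qquad(0\le\mu\le\lambda).
\]
Iterating gives $\EE[\mathbf 1_{E_j}e^{\lambda b_j}]\le e^{\lambda dy^j}$ for $j\le Rh$. Also $y^j-x_j\le2\eta j/N\le2\eta\phi$, so $dy^j\le dx_j+s/16$. By Markov's inequality,
\begin{equation}\label{eq: b}
\PP[E_j\text{ and }b_j>dx_j+s/8]\le\delta.
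\end{equation}

Next, given the history, $a_{i+1}=a_i-1$ with probability $a_i/N$, and otherwise $a_{i+1}=a_i$. Let $z=1-(1+2\eta)/N\in(0,1)$. For $0\le\mu\le\lambda$ we have $e^\mu-1\le(1+2\eta)\mu$, and so $\EE e^{-\mu a_{i+1}}\le\EE e^{-\mu za_i}$. Since every list has size $k$, we have $a_0=k$, and therefore $\EE e^{-\lambda a_j}\le e^{-\lambda kz^j}$. As before, $kz^j\ge kx_j-s/16$, which gives
\begin{equation}\label{eq: a}
\PP[a_j<kx_j-s/8]\le\delta.
\end{equation}

\medskip
\noindent\emph{Bad vertices are rare.} Let $\gamma_m$ be the maximum over $v$ of the probability that $v$ is bad at time $mh$. During one round, $kx_i$ and $dx_i$ decrease by at most $kh/N=s/16$, while $a_i$ and $b_i$ never increase. So if $v$ first becomes bad during round $m$, then
\[
a_{mh}<kx_{mh}-s/8\qquad\text{or}\qquad b_{(m-1)h}>dx_{(m-1)h}+s/8.
\]
The event $E_{(m-1)h}$ fails only if one of at most $d+d^2$ fixed vertices is bad at time $(m-1)h$. By~\eqref{eq: b} and~\eqref{eq: a},
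\[
\gamma_m\le2\delta+(1+d+d^2)\gamma_{m-1}\le2\delta+d^3\gamma_{m-1}.
\]
As $\gamma_0=0$, we get $\gamma_R\le\delta d^{3R}\le d^{-5}$. Thus each vertex stays calm throughout the process with probability at least $1-(d+1)d^{-5}\ge3/4$.

\medskip
\noindent\emph{The requests.} Fix $v\in D$ and $0\le i<Rh$. The probability that $r(v)$ has been drawn by time $i$ is at most $\phi\le1/16$. The probability that $v$ is colored in a step at whose start it is not bad is at most $\phi k\cdot4/(3d)\le1/6$. So with probability at least $1-\frac1{16}-\frac16-\frac14>\frac12$, at time $i$ the vertex $v$ is calm and uncolored and $r(v)$ is undrawn. In that case $v$ receives $r(v)$ in step $i+1$ with probability $p_i/N$. Summing over $i$,
\[
\PP[v\text{ receives }r(v)]\ge\frac12\cdot\frac{Rh}N\cdot\frac2{5d}=\frac{Rs}{80kd}\ge\frac{Rs}{160d^2}.
\]
The theorem follows by linearity of expectation.
\end{proof}

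\end{document}
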